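\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Non-Clausius heat transfer in an anharmonic chain:\\ The method of the boundary integral of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isotope attached to a harmonic chain can permanently give heat to the chain even when the chain is hotter. Plyukhin, who found this effect, suggested that it does not depend on linearity. We prove this for a model in which every spring is anharmonic: an adatom, bound to a substrate by a Toda-plus-Morse potential of stiffness $\alpha$, is joined to a Toda chain. For $\alpha>2$ the localized mode survives at every temperature as an integral of motion, which we construct explicitly. For any chain temperature $T$ and initial adatom temperature $T_0\le T$, the time-averaged energy change of the adatom is $(T/2-T_0)/\alpha+O(\alpha^{-11/8})$ at large $\alpha$. Heat therefore passes from cold to hot when $T/2<T_0<T$ and the bond is stiff enough, however strongly nonlinear the motion of the chain. At low temperature the same happens for every $\alpha>2$, with the threshold of the harmonic theory. The estimates hold for times exponentially long in the number of atoms, and hence for all times in the thermodynamic limit.
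\end{abstract}

\maketitle

\section{Introduction}

The second law can be stated as an inequality between equilibrium states or, following Clausius, as a rule for the direction of heat flow. For a small system strongly coupled to its surroundings, these are different claims. If the system never reaches equilibrium, the inequality does not apply and the rule can fail.

Plyukhin gave exactly solvable examples of such a failure~\cite{P1,P2}. In Ref.~\cite{P2} an isotope at temperature $T_0$ is joined to a harmonic chain at temperature $T$ through a boundary atom that is initially at rest. Suppose that all springs are equal and the isotope is lighter than the other atoms by a factor $\alpha>2$. A localized mode then forms, and the time-averaged energy of the isotope stays below its initial value whenever $\gamma(\alpha)T<T_0\le T$, where
\begin{equation}
\gamma(\alpha)=\frac{2\alpha^3-4\alpha^2+\alpha}{4\alpha^3-13\alpha^2+13\alpha-4}\in\left(\tfrac12,1\right).
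\label{gamma}
\end{equation}

That calculation needs linear equations of motion. In an anharmonic chain the localized mode can interact with several thermal phonons at once, so one might expect it to thermalize. Reference~\cite{P2} nevertheless closes by suggesting that the effect extends to nonlinear systems. It points to simulations by Dhar and Wagh~\cite{DW}, in which a quartic oscillator coupled to a harmonic chain did not equilibrate. Rigorous work on anharmonic chains at positive temperature has produced approximate invariants that last for long but finite times~\cite{CM,GMMP}. Neither kind of result decides whether the reversed transfer can be permanent.

We show that it can. Our model has nonlinear forces on every bond, and its linearization is the equal-spring model of Ref.~\cite{P2}. We obtain three results.

{\it Result 1.} For every $\alpha>2$ and every $T>0$, the localized mode has an integral of motion and the system is non-ergodic (Sec.~\ref{sec:I}).

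{\it Result 2.} For every $T$ and every $T_0$ with $T/2<T_0\le T$, the system permanently loses energy to the bath once $\alpha$ is large enough. The bath need not be close to harmonic (Sec.~\ref{sec:stiff}).

{\it Result 3.} For every $\alpha>2$ and every ratio $T_0/T$ in $(\gamma(\alpha),1]$, the system permanently loses energy once $T$ is small enough (Sec.~\ref{sec:low}).

Several ingredients are known. The boundary potential is one of Sklyanin's integrable boundary conditions for the Toda lattice~\cite{Sk}. The description of that lattice by Jacobi matrices and their Weyl functions goes back to Flaschka and Moser~\cite{Fl,Mo,Te}. Boundary breathers are known as special solutions of Toda field theories~\cite{De}. In quantum spin chains, conserved operators localized at an edge were constructed by Fendley~\cite{Fe}, and for boundary bound modes by Prosen~\cite{Pr} and in Ref.~\cite{BC}. Result 1 is a classical counterpart of those constructions. To our knowledge, it has not been obtained for a classical anharmonic chain at positive temperature, and Results 2 and 3 are new. All dynamical identities that we need are derived below.

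\section{Model}

Consider $N$ atoms of unit mass with displacements $q_n$ and momenta $p_n$. Atom $1$, the adatom, is bound to a rigid substrate. In terms of the stretches $r_0=q_1$ and $r_n=q_{n+1}-q_n$, the Hamiltonian is
\begin{equation}
H=\sum_{n=1}^N\frac{p_n^2}{2}+W(r_0)+\sum_{n=1}^{N-1}V(r_n),
\end{equation}
with
\begin{equation}
V(r)=e^{-r}+r-1,\qquad W(r)=V(r)+\frac{\alpha-1}{2}\,(1-e^{-r})^2,\qquad \alpha>2.
\end{equation}
Both potentials have their minimum, zero, at $r=0$, where $V''=1$ and $W''=\alpha$. The system is the adatom together with its bond to the substrate, and its energy is
\begin{equation}
E=\tfrac12p_1^2+W(r_0).
\end{equation}
Since $\dot E=p_1V'(r_1)$, this energy changes only through the spring that joins the system to the bath of atoms $2,\dots,N$.

For $t<0$ that spring is absent, and the system and bath are in independent canonical states at temperatures $T_0$ and $T$, with $k_B=1$. At $t=0$ the spring is inserted at its natural length, so that $r_1=0$ and no work is done. The initial distribution is
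\begin{equation}
\rho_0\propto e^{-E/T_0}\,\delta(r_1)\prod_{n=2}^{N}e^{-p_n^2/2T}\prod_{n=2}^{N-1}e^{-V(r_n)/T}.
\end{equation}
We assume $0<T_0\le T$ throughout. Averages with $\rho_0$ are written $\langle\cdot\rangle_0$. Averages with the stationary distribution $\rho\propto e^{-H/T}$ are written $\langle\cdot\rangle$, and $\|X\|_q=\langle|X|^q\rangle^{1/q}$. Under either distribution all $p_n$ and $r_n$ are independent.

To compare with Ref.~\cite{P2}, introduce
\begin{equation}
\xi=T^{-1/2}\,(\sqrt\alpha\,r_0,\;p_1,\;r_1,\;p_2,\;r_2,\dots).
\end{equation}
Away from the far end, the linearized equations are $\dot\xi=J\xi$, or explicitly
\begin{equation}
\dot\xi_1=\sqrt\alpha\,\xi_2,\qquad \dot\xi_2=\xi_3-\sqrt\alpha\,\xi_1,\qquad \dot\xi_k=\xi_{k+1}-\xi_{k-1}\quad(k\ge3).
\label{lin}
\end{equation}
The equal-spring model of Ref.~\cite{P2} obeys the same equations, with momenta and stretches interchanged. There $\xi_1$ is the scaled momentum of the isotope, $\xi_2$ is the stretch of its spring, and $\xi_3$ is the momentum of the boundary atom. The system energy and the initial state correspond as well. In particular, our unstretched spring plays the part of the boundary atom at rest.

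Let $U(t)=\langle E(t)\rangle_0$. We study
\begin{equation}
\overline U=\frac1\tau\int_t^{t+\tau}U(t')\,dt',\qquad \overline{\Delta U}=\overline U-U(0).
\end{equation}
We say that a bound on these quantities holds {\it permanently} if there are positive constants $\tau_0$, $N_0$ and $c$ such that it holds whenever
\begin{equation}
N\ge N_0,\qquad t\ge0,\qquad \tau\ge\tau_0,\qquad t+\tau\le e^{cN}.
\label{perm}
\end{equation}
The constants may depend on $\alpha$, $T$, $T_0$ and the required accuracy. If $N\to\infty$ is taken first, as in Ref.~\cite{P2}, there is no upper limit on time. The transfer is non-Clausius if $\overline{\Delta U}<0$ while $T_0<T$.

\section{Bath in terms of a continued fraction}

Put $c_1=\alpha-2$, $c_2=\alpha-1$, $y=e^{-r_0}$, and $A_n=e^{-r_n}$ for $1\le n<N$. Define also $A_0=1-W'(r_0)=c_2y^2-c_1y$ and $A_N=1$. The equations of motion are
\begin{equation}
\dot y=-p_1y,\qquad \dot p_n=A_{n-1}-A_n\quad(1\le n\le N),\qquad \dot A_n=A_n(p_n-p_{n+1})\quad(1\le n<N).
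\label{eom}
\end{equation}

Continue the sequences by $p_n=0$ and $A_n=1$ for $n>N$. For $n\ge1$, take the Jacobi matrix with diagonal $p_n,p_{n+1},\dots$ and off-diagonal $\sqrt{A_n},\sqrt{A_{n+1}},\dots$. Let $\nu_n$ be its spectral probability measure at the first site. For $\kappa>0$ and $s=\kappa^2$, define $h_n=u_n+iv_n$ by
\begin{equation}
\frac1{h_n}=\int\frac{d\nu_n(x)}{i\kappa-x}.
\end{equation}
These functions obey the usual continued fraction recursion~\cite{Te},
\begin{equation}
h_n=i\kappa-p_n-w_n,\qquad w_n=\frac{A_n}{h_{n+1}}.
\label{cf}
\end{equation}
For $n>N$ we have $h_n=i\eta$, where $\eta>1$ and $\eta-1/\eta=\kappa$.

The imaginary part of Eq.~(\ref{cf}) is $v_n=\kappa+A_nv_{n+1}/|h_{n+1}|^2$. Hence $|w_n|\le A_n/\kappa$ and $\kappa\le v_n\le\kappa+A_n/\kappa$, and
\begin{equation}
\prod_{k=1}^{n-1}\frac{A_k}{|h_{k+1}|^2}
=\frac{v_1}{v_n}\prod_{k=1}^{n-1}\Big(1-\frac{\kappa}{v_k}\Big)
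\le\frac{v_1}{v_n}\prod_{k=1}^{n-1}\frac{A_k}{A_k+s}.
\label{prod}
\end{equation}

To find how $h_n$ evolves, define $\delta_n$ for $n\le N$ by
\begin{equation}
\dot h_n=w_nh_n-A_{n-1}+\delta_n.
\label{ric}
\end{equation}
At the far end $h_N=i\eta-p_N$, which gives $\delta_N=p_N/(i\eta)$. For $n<N$, Eqs.~(\ref{eom}), (\ref{cf}) and (\ref{ric}) give
\[
\dot w_n=w_n(p_n-p_{n+1}-w_{n+1}+w_n)-\frac{A_n\delta_{n+1}}{h_{n+1}^2}
=A_n-w_nh_n-\frac{A_n\delta_{n+1}}{h_{n+1}^2}.
\]
Since $\dot h_n=-\dot p_n-\dot w_n$, we get $\delta_n=A_n\delta_{n+1}/h_{n+1}^2$. From now on we omit the index $1$ on $h$, $u$, $v$, $w$ and $\delta$. Equation~(\ref{prod}) and $v_N=\eta>1$ yield
\begin{equation}
|\delta|\le v\,|p_N|\prod_{k=1}^{N-1}\frac{A_k}{A_k+s}.
\label{delta}
\end{equation}
Apart from this small term, $h$ obeys a Riccati equation whose coefficients involve only the adatom.

\section{Integral of motion and non-ergodicity}
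\label{sec:I}

Let $s_*=\kappa_*^2=c_1^2/c_2$, and consider
\begin{equation}
Q(s)=|h|^2+c_2y^2-\frac{2c_1yv}{\kappa}
=\Big|h-\frac{ic_1y}{\kappa}\Big|^2-c_2y^2\,\frac{s_*-s}{s}.
\label{Q}
\end{equation}
This function takes the place of Sklyanin's generating function~\cite{Sk} at an imaginary spectral parameter. Put $g=p_1+u=-\mathrm{Re}\,w$. From Eqs.~(\ref{eom}) and (\ref{ric}),
\begin{align*}
\tfrac{d}{dt}|h|^2&=-2g|h|^2-2A_0u+2\,\mathrm{Re}(\bar h\delta),\\
\tfrac{d}{dt}y^2&=-2gy^2+2uy^2,\\
\tfrac{d}{dt}(yv)&=-2g\,yv+\kappa uy+y\,\mathrm{Im}\,\delta.
\end{align*}
In $\dot Q$ the terms that contain neither $g$ nor $\delta$ add up to $2u(-A_0+c_2y^2-c_1y)=0$. Therefore
\begin{equation}
\dot Q=-2gQ+2\,\mathrm{Re}\Big[\overline{(h-ic_1y/\kappa)}\;\delta\Big].
\label{Qdot}
\end{equation}
If $\delta$ vanished, a zero of $Q(s)$ would not move.

There is at most one such zero. With $m_n(s)=\int d\nu_n(x)/(s+x^2)$, we have $v/|h|^2=\kappa m_1$ and $v=\kappa(1+A_1m_2)$. Thus
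\begin{equation}
\Phi(s)\equiv\frac{\kappa Q}{v}=\frac1{m_1(s)}+\frac{c_2y^2}{1+A_1m_2(s)}-2c_1y.
\label{Phi}
\end{equation}
The second term increases with $s$, and the Cauchy--Schwarz inequality gives $-m_1'\ge m_1^2$. Hence $\Phi'(s)\ge1$. By Eq.~(\ref{Q}),
\begin{equation}
0\le\Phi(s_*)\le|\zeta|^2,\qquad \zeta\equiv h\big|_{\kappa=\kappa_*}-i\sqrt{c_2}\,y.
\end{equation}
We can therefore define
\begin{equation}
S=\min\{s\in[s_*/2,s_*]:\Phi(s)\ge0\},\qquad I=\tfrac12(s_*-S).
\end{equation}
Because $\Phi'\ge1$, the function $I$ is locally Lipschitz on phase space, and
\begin{equation}
0\le I\le\min\big(s_*/4,\;|\zeta|^2/2\big).
\label{Ibound}
\end{equation}

Whenever $I<s_*/4$, we have $Q(S)=0$. At that point Eq.~(\ref{Q}) gives $|h-ic_1y/\kappa|\le c_1y/\kappa$. Implicit differentiation and Eq.~(\ref{Qdot}) then give $|\dot S|\le|\partial_t\Phi|\le2c_1y|\delta|/v$. On the set of times at which $I=s_*/4$, the derivative $\dot I$ vanishes almost everywhere. By Eq.~(\ref{delta}),
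\begin{equation}
|\dot I|\le c_1\,y\,|p_N|\prod_{k=1}^{N-1}\frac{A_k}{A_k+s_*/2}.
\end{equation}
Under $\rho$ the factors in the product are independent, identically distributed and smaller than one. So for each $q<\infty$ there are $C,c>0$, independent of $N$, such that
\begin{equation}
\|\dot I\|_q\le Ce^{-2cN}.
\label{cons}
\end{equation}
Thus $I$ is conserved in the thermodynamic limit, at any temperature.

This conservation law confines the adatom. If $I<s_*/4$, then $\Phi(S)=0$ implies $2c_1y\ge1/m_1(S)\ge S>s_*/2$, that is,
\begin{equation}
r_0<r_c\equiv\ln(4c_2/c_1).
\label{conf}
\end{equation}
Now $\zeta=i(\kappa_*-\sqrt{c_2}\,y)-p_1-w$, with $|w|\le A_1/\kappa_*$. By restricting only $y$, $p_1$ and $A_1$ to suitable intervals, we can ensure $|\zeta|^2<s_*/4$ and hence $I<s_*/8$. This event has a positive equilibrium probability that does not depend on $N$.

By Eq.~(\ref{cons}), stationarity and Markov's inequality, $I$ changes by $s_*/8$ before time $e^{cN}$ with probability $O(e^{-cN})$. Consequently a fraction of equilibrium trajectories, bounded away from zero as $N\to\infty$, obeys Eq.~(\ref{conf}) at all times up to $e^{cN}$. Yet the equilibrium probability of $r_0\ge r_c$ is positive and independent of $N$. Time and ensemble averages differ, which proves Result 1.

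\section{Internal energy}
\label{sec:U}

We shall compute $\overline U$ by writing the energy as
\begin{equation}
E=a_1I+a_0+\dot G+R.
\label{dec}
\end{equation}
Here $a_0$ and $a_1$ are constants independent of $N$, the norm $\|G\|_8$ is bounded in $N$, and $\|R\|_8\le\varrho$ for all large $N$, with some $\varrho>0$. This method does not require the bath to be ergodic.

One difficulty remains. Our norms refer to $\rho$, whereas $\rho_0$ lives on the surface $r_1=0$, which has zero equilibrium measure. Appendix A uses the fact that trajectories cross this surface to prove that
\begin{equation}
\langle|X|\rangle_0\le K\alpha^{1/8}\big(\|X\|_8+\|\dot X\|_8\big)
\label{trace}
\end{equation}
for any continuous $X$ that is absolutely continuous along trajectories. The constant $K$ does not depend on $N$. It stays bounded as $\alpha\to\infty$ at fixed $T$ and $T_0$, and as $T\to0$ at fixed $\alpha$ and $T_0/T$.

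Apply Eq.~(\ref{trace}) to the following function of the initial point:
\[
X=\frac1\tau\int_t^{t+\tau}E(t')\,dt'-a_1I(0)-a_0.
\]
Equation~(\ref{dec}) and the stationarity of $\rho$ give
\[
\|X\|_8\le\varrho+\frac{2\|G\|_8}{\tau}+|a_1|(t+\tau)\|\dot I\|_8,\qquad
\|\dot X\|_8\le\frac{2\|E\|_8}{\tau}+|a_1|\,\|\dot I\|_8.
\]
By Eq.~(\ref{cons}), the sum of these bounds is at most $2\varrho$ in the range (\ref{perm}), for suitable $\tau_0$ and $N_0$. We conclude that, permanently,
\begin{equation}
\big|\,\overline U-a_1\langle I\rangle_0-a_0\big|\le2K\alpha^{1/8}\varrho.
\label{U}
\end{equation}

\section{Heat transfer for a stiff bond ($\alpha\gg1$, any $T$)}
\label{sec:stiff}

Fix $T$ and $T_0$. In this section $O(\alpha^{-k})$ denotes a function whose $L^q$ norms, under both $\rho$ and $\rho_0$ and for every $q<\infty$, are at most $C_q\alpha^{-k}$, uniformly in $N$. We abbreviate
\[
p=p_1,\qquad A=A_1,\qquad f=A-1,\qquad \sigma=1-y.
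\]
All $p_n$ and $A_n$ with $n\ge1$ are $O(1)$. For $|r_0|\le1$ the potential $W$ lies between two constant multiples of $\alpha r_0^2$, and elsewhere $W\ge V+c_2/8$. Hence $r_0$ and $\sigma$ are $O(\alpha^{-1/2})$, and
\begin{equation}
2E=p^2+(c_2+1)\sigma^2+O(\alpha^{-3/2}),\qquad W'=\alpha\sigma-c_2\sigma^2,\qquad r_0W'=\alpha\sigma^2+O(\alpha^{-1/2}).
\label{W}
\end{equation}

We first expand $I$. Since $\kappa_*=\sqrt{c_2}-1/\sqrt{c_2}$, we have $\zeta=-p-w+i\sqrt{c_2}\,\sigma-i/\sqrt{c_2}=O(1)$. Thus $I=O(1)$ by Eq.~(\ref{Ibound}). The event $I=s_*/4$ then has probability smaller than any power of $1/\alpha$, and it does not affect the estimates below. Outside that event $Q(S)=0$, with
\[
S=c_1-1+1/c_2-2I,\qquad 1/S=1/\alpha+O(\alpha^{-2}).
\]
The measure $\nu_2$ has mean $p_2$, and its fourth moment is a polynomial in $p_2,p_3,A_2,A_3$. So at $s=S$,
\[
u=-p+A\int\frac{x\,d\nu_2(x)}{S+x^2}=-p+\frac{Ap_2}{\alpha}+O(\alpha^{-2}),\qquad
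\frac v\kappa=1+\frac{\tilde A}{S},
\]
where $\tilde A=ASm_2(S)=A+O(\alpha^{-1})$. The equation $Q(S)=0$ becomes
\[
u^2+(S+c_2y^2-2c_1y)+\frac{\tilde A^2}{S}+2\tilde A\Big(1-\frac{c_1y}{S}\Big)=0.
\]
The two brackets are
\[
S+c_2y^2-2c_1y=c_2\sigma^2-2\sigma-2I+\frac1{c_2},\qquad
1-\frac{c_1y}{S}=\sigma-\frac{1+2I}{\alpha}+O(\alpha^{-3/2}).
\]
Collecting terms, we find
\begin{equation}
2I=p^2+c_2\sigma^2+2f\sigma+\frac{f^2-4AI-2App_2}{\alpha}+O(\alpha^{-3/2}).
\end{equation}
Together with Eq.~(\ref{W}), this gives
\begin{align}
2I&=p^2+\alpha\sigma^2+O(\alpha^{-1/2}),\label{lead}\\
\alpha(E-I)&=\tfrac12\alpha\sigma^2-\alpha\sigma f+2AI-\tfrac12f^2+App_2+O(\alpha^{-1/2}).\label{EI}
\end{align}

Under $\rho_0$ we have $f=0$ and $\langle pp_2\rangle_0=0$, while equipartition gives $\langle p^2\rangle_0=\langle r_0W'\rangle_0=T_0$. Therefore
\begin{equation}
\langle I\rangle_0=T_0+O(\alpha^{-1/2}),\qquad U(0)=\langle I\rangle_0+\frac{5T_0}{2\alpha}+O(\alpha^{-3/2}).
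\label{init}
\end{equation}

Next we average Eq.~(\ref{EI}) over time. Write $X\simeq Y$ if $X-Y=\dot G+R$, where $\|G\|_8$ is bounded in $N$ and $\|R\|_8\le C\alpha^{-1/2}$ for all large $N$, with $C$ independent of $\alpha$. Using $\dot r_0=p$, $\dot p=-W'-f$ and Eq.~(\ref{W}), we have for $Y=1$ or $Y=A$
\[
\tfrac{d}{dt}(r_0Ap_2)=App_2+O(\alpha^{-1/2}),\qquad
\tfrac{d}{dt}(r_0pY)=(p^2-\alpha\sigma^2)Y+O(\alpha^{-1/2}).
\]
With Eq.~(\ref{lead}), these relations imply
\begin{equation}
App_2\simeq0,\qquad \alpha\sigma^2\simeq I,\qquad Ap^2\simeq A\alpha\sigma^2\simeq AI.
\label{av1}
\end{equation}

The terms that contain $f$ involve the bath, which may be far from harmonic. They are fixed by two of its local conservation laws. For $2\le n\le N-2$, Eq.~(\ref{eom}) gives
\[
\dot p_n=A_{n-1}-A_n,\qquad
\tfrac{d}{dt}\big[\tfrac13p_n^3+A_n(p_n+p_{n+1})\big]=j_{n-1}-j_n,
\]
where $j_n=A_n(p_{n+1}^2+A_{n+1})$. Let $M=\lceil\alpha\rceil$ and $N\ge M+2$. Summing these laws shows that $A_1$ and $j_1$ differ from their averages over $n=1,\dots,M$ by time derivatives of polynomials that do not depend on $N$.

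From $\langle V'\rangle=0$ we get $\langle A_n\rangle=1$ and $\langle j_n\rangle=T+1$. The $A_n$ are independent, and so are the $j_n$ with $n$ of a given parity. The two spatial averages therefore deviate from their means by $O(M^{-1/2})$ in every $L^q(\rho)$. Hence $f\simeq0$ and $j_1\simeq T+1$.

Multiply the decomposition $f=\dot G+R$ just obtained by $I$. This gives $fI=\frac{d}{dt}(GI)-G\dot I+RI$, and Eq.~(\ref{cons}) shows that $fI\simeq0$. Also, $\frac{d}{dt}(Ap_2)=App_2+A^2-j_1$, so that $A^2\simeq T+1$. In summary,
\begin{equation}
AI\simeq I,\qquad f^2=A^2-2A+1\simeq T.
\label{av2}
\end{equation}
Finally,
\[
\tfrac{d}{dt}(pf)=-\alpha\sigma f+c_2\sigma^2f-f^2+Ap^2-App_2,
\]
and Eqs.~(\ref{av1}) and (\ref{av2}) turn this into $\alpha\sigma f\simeq I-T$.

Substitution into Eq.~(\ref{EI}) gives
\[
\alpha(E-I)\simeq\tfrac12I-(I-T)+2I-\tfrac12T=\tfrac32I+\tfrac12T.
\]
This is Eq.~(\ref{dec}) with $a_1=1+3/(2\alpha)$, $a_0=T/(2\alpha)$ and $\varrho=C\alpha^{-3/2}$. Equations~(\ref{U}) and (\ref{init}) now give Result 2 in the following precise form.

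{\it For any $0<T_0\le T$ there are constants $C$ and $\alpha_0$ such that, for every $\alpha\ge\alpha_0$, permanently}
\begin{equation}
\Big|\,\overline{\Delta U}-\frac1\alpha\Big(\frac T2-T_0\Big)\Big|\le C\alpha^{-11/8}.
\label{res2}
\end{equation}
For large $\alpha$ the system thus gains energy if $T_0<T/2$ and loses energy if $T/2<T_0\le T$. The threshold $T/2$ is the limit of the harmonic threshold $\gamma(\alpha)T$. It is unchanged by the anharmonicity of the bath at any temperature.

\section{Heat transfer at low temperature (any $\alpha>2$)}
\label{sec:low}

Now fix $\alpha$ and $\theta=T_0/T\in(0,1]$, and let $N\to\infty$ followed by $T\to0$. The symbols $O$ and $o$ refer to this limit, in every $L^q$ under both $\rho$ and $\rho_0$. The components of $\xi$ are independent and converge in law, with all moments, to centered Gaussian variables. Under $\rho$ the limiting variances are all $1$. Under $\rho_0$ they are $\theta,\theta,0,1,1,\dots$.

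Put $\lambda=1/c_2<1$. A nonzero square-summable solution of $J\xi=i\omega\xi$ must have $\xi_k\propto z^k$ for $k\ge2$, with $|z|<1$ and $z-1/z=i\omega$. The first two equations in (\ref{lin}) then require $z^2=-\lambda$. So the antisymmetric operator $J$ has exactly two eigenvalues, both simple, $\pm i\alpha/\sqrt{\alpha-1}$. They belong to the real plane spanned by the unit vectors $\phi$ and $\psi$ with nonzero components
\[
\phi_{2n}=\sqrt{1-\lambda^2}\,(-\lambda)^{n-1},\qquad
\psi_1=-\sqrt{1-\lambda},\qquad \psi_{2n+1}=\sqrt\lambda\,\phi_{2n}\qquad(n\ge1).
\]
Let $\Pi$ be the orthogonal projector on this plane, and $P$ the projector on the first two coordinates. Then $E=\frac T2(\xi,P\xi)+o(T)$. Appendix B shows that $I$ reduces to a multiple of the energy of the localized mode,
\begin{equation}
I=\frac{1-\lambda}{1+\lambda}\,\frac T2\,(\xi,\Pi\xi)+o(T).
\label{Ilow}
\end{equation}
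Define
\[
\chi=\tfrac12\,\mathrm{tr}(P\Pi)=\tfrac12(1-\lambda)(2+\lambda),\qquad b=\psi_3^2=\lambda(1-\lambda^2).
\]

The map $\Gamma\mapsto\Gamma J-J\Gamma$ is bounded and skew-adjoint on real symmetric Hilbert--Schmidt operators. Its range is therefore dense in the orthogonal complement of its kernel. Let $\Gamma$ be in the kernel. Each eigenspace of $\Gamma$ with nonzero eigenvalue is finite-dimensional and invariant under $J$, so it is the plane just found. The kernel thus consists of the multiples of $\Pi$, and $P-\chi\Pi$ is orthogonal to it. For each $\epsilon>0$ we can then choose a symmetric $\Gamma$ with finitely many nonzero entries such that
\begin{equation}
P=\chi\Pi+(\Gamma J-J\Gamma)+D,\qquad \|D\|_{\rm HS}\le\epsilon,\qquad \mathrm{tr}\,D=2-2\chi.
\label{HS}
\end{equation}

Because $\Gamma$ is finite, the nonlinear equations of motion give
\[
\tfrac{d}{dt}(\xi,\Gamma\xi)=(\xi,(\Gamma J-J\Gamma)\xi)+o(1).
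\]
The entries of $D$ are absolutely summable, so $\|(\xi,D\xi)-\mathrm{tr}\,D\|_8$ tends to its Gaussian value. By the standard moment bound for Gaussian quadratic forms, that value is at most $C\epsilon$ with an absolute constant $C$. For small enough $T$, Eqs.~(\ref{Ilow}) and (\ref{HS}) therefore give Eq.~(\ref{dec}) with
\[
a_1=\chi\,\frac{1+\lambda}{1-\lambda},\qquad a_0=(1-\chi)T,\qquad G=\frac T2(\xi,\Gamma\xi),\qquad \varrho=C\epsilon T.
\]
The linearization was used only inside equilibrium norms, which do not change with time. For this reason its error does not accumulate.

The limiting variances under $\rho_0$ give
\[
U(0)=\theta T+o(T),\qquad a_1\langle I\rangle_0=\chi T\big[1+(\theta-1)\chi-b/2\big]+o(T).
\]
By Eq.~(\ref{U}), $\overline{\Delta U}/T$ is permanently as close as we wish to $(1-\theta)(1-\chi^2)-\chi b/2$. Since $b=2(1-\lambda)(1-\chi)$, this number equals $(1-\chi^2)(\gamma-\theta)$, where $\gamma=(1+\lambda\chi)/(1+\chi)$. Inserting $\lambda=1/(\alpha-1)$ shows that $\gamma$ is the function (\ref{gamma}). We have proved Result 3 in the following form.

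{\it Fix $\alpha>2$, the ratio $T_0/T\in(0,1]$, and $\epsilon>0$. For every sufficiently small $T>0$, permanently}
\begin{equation}
\big|\,\overline{\Delta U}-(1-\chi^2)\,[\gamma(\alpha)T-T_0]\,\big|\le\epsilon T.
\label{res3}
\end{equation}
Equivalently, one may hold $T$ fixed and weaken the anharmonicity. Replacing each potential $V(r)$ by $\mu^{-2}V(\mu r)$ amounts to replacing the temperatures by $\mu^2T$ and $\mu^2T_0$. The harmonic model is the case $\mu=0$, and Eq.~(\ref{res3}) shows that its prediction survives for all times at small nonzero $\mu$.

\section{Conclusion}

Permanent heat transfer from a colder system to a hotter bath does not require linear forces. In the chain studied here it occurs at every bath temperature if the bond to the substrate is stiff enough, and for every $\alpha>2$ if the temperature is low enough. This confirms the expectation of Ref.~\cite{P2} in an explicit model, and it identifies the threshold temperature in both limits.

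The second law is not threatened. The connecting spring starts with none of its thermal energy, and this deficit lowers the initial value of $I$. The conservation of $I$ prevents the bath from making up the difference, and part of the deficit is passed on to the adatom.

The results have three limitations. First, we have determined the sign of $\overline{\Delta U}$ only in the two regimes above, although non-ergodicity holds for all $\alpha>2$ and $T>0$. Second, our model extends the equal-spring case of Ref.~\cite{P2}, and not its cases with unequal springs. Third, the cancellation in Eq.~(\ref{Qdot}) depends on the particular potentials. For generic anharmonic potentials we expect the effect to have a finite lifetime, but we have not proved this.

\section*{APPENDIX A: Average over the initial state}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Here we prove Eq.~(\ref{trace}), by an argument in the spirit of Rice's formula for level crossings. Let $\langle\cdot\rangle_c$ be the equilibrium average conditioned on $r_1=0$. Since $E\ge0$ and $T_0\le T$,
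\begin{equation}
\langle|X|\rangle_0\le B\,\langle|X|\rangle_c,\qquad
B=\frac{\int e^{-E/T}\,dp_1dr_0}{\int e^{-E/T_0}\,dp_1dr_0}.
\label{A1}
\end{equation}
The velocity $\dot r_1=p_2-p_1$ is Gaussian with variance $2T$, also after conditioning. H\"older's inequality gives
\begin{equation}
\langle|X|\rangle_c\le\langle|\dot r_1|^{-2/3}\rangle_c^{3/4}\,\langle\dot r_1^2X^4\rangle_c^{1/4}
=CT^{-1/4}\langle\dot r_1^2X^4\rangle_c^{1/4}.
\label{A2}
\end{equation}

Let $\varphi$ be a smooth function that increases from $0$ to $1$ within a short interval around zero. By stationarity, the time derivative of $\varphi(r_1)\,\dot r_1X^4$ has zero mean. Hence
\[
\langle\varphi'(r_1)\,\dot r_1^2X^4\rangle
\le\|\ddot r_1\|_2\|X\|_8^4+4\|\dot r_1\|_2\|X\|_8^3\|\dot X\|_8.
\]
Now shrink the interval to a point. The equilibrium density of $r_1$ at zero is $1/Z$, where $Z=\int e^{-V/T}dr$. By the continuity of $X$ and Fatou's lemma, the lower limit of the left side is at least $\langle\dot r_1^2X^4\rangle_c/Z$.

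It remains to bound $\ddot r_1=V'(r_2)-2V'(r_1)+W'(r_0)$. Integration by parts gives $\langle V'^2\rangle=T$ and $\langle W'^2\rangle=T(2+c_1\langle y\rangle)$. The relation $\langle W'\rangle=0$ implies $c_2\langle y\rangle^2-c_1\langle y\rangle\le1$, so $\langle y\rangle\le1$. By independence, $\|\ddot r_1\|_2^2\le(5+\alpha)T$. Therefore
\begin{equation}
\langle\dot r_1^2X^4\rangle_c\le CZ\sqrt{\alpha T}\,\big(\|X\|_8+\|\dot X\|_8\big)^4.
\label{A3}
\end{equation}
Equations~(\ref{A1})--(\ref{A3}) give Eq.~(\ref{trace}) with $K=CB\,(Z/\sqrt T)^{1/4}$ and an absolute constant $C$. By Laplace's method, $B\to T/T_0$ in both limits that we use. The ratio $Z/\sqrt T$ does not depend on $\alpha$ and is bounded as $T\to0$.

\section*{APPENDIX B: The integral of motion at low temperature}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

Here we prove Eq.~(\ref{Ilow}). Take $\kappa=\kappa_*$, for which $\eta=\sqrt{c_2}=\lambda^{-1/2}$. Equation~(\ref{cf}) can be written as
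\[
h_n-i\eta=-p_n-\frac{A_n-1}{i\eta}+\frac{A_n}{i\eta\,h_{n+1}}\,(h_{n+1}-i\eta).
\]
Iterating up to $h_{N+1}=i\eta$, we obtain
\begin{equation}
h-i\eta=-\sum_{n=1}^N\pi_n\Big(p_n+\frac{A_n-1}{i\eta}\Big),\qquad
\pi_n=\prod_{k=1}^{n-1}\frac{A_k}{i\eta\,h_{k+1}}.
\label{B1}
\end{equation}
By Eq.~(\ref{prod}),
\[
|\pi_n|\le\eta^{1-n}\,(1+A_1/s_*)^{1/2}\prod_{k=1}^{n-1}A_k^{1/2}.
\]
The $A_k$ are independent, and each $L^q$ norm of $A_k^{1/2}$ tends to $1$ as $T\to0$. For each $q$ and small enough $T$, the $L^q$ norm of $\pi_n$ is therefore at most $C\eta^{-n/2}$.

It follows that $h-i\eta=O(T^{1/2})$. The same argument started at site $n$ gives $h_n-i\eta=O(T^{1/2})$. Hence $\pi_n\to(-\lambda)^{n-1}$ for each $n$, in probability and, by the bound just proved, in every $L^q$. We may now pass to the limit term by term in Eq.~(\ref{B1}). Adding $i\eta(1-y)=i\eta r_0+O(T)$, we find
\begin{align}
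\zeta&=-\sum_{n\ge1}(-\lambda)^{n-1}p_n-i\sqrt\lambda\sum_{n\ge0}(-\lambda)^{n-1}r_n+o(T^{1/2})\nonumber\\
&=-\sqrt{\frac{T}{1-\lambda^2}}\;\big[(\phi,\xi)+i(\psi,\xi)\big]+o(T^{1/2}).
\label{B2}
\end{align}

By Eq.~(\ref{Ibound}), $I=O(T)$. The event $I=s_*/4$ thus has probability smaller than any power of $T$. Outside it, $Q(S)=0$ reads
\[
2c_2y^2I=S\,\Big|h-\frac{ic_1y}{\kappa}\Big|^2_{\kappa=\sqrt S}.
\]
The spectral representation of $w$ gives $|\partial_\kappa h|\le1+A_1/s$. Since $s_*-S=O(T)$, the quantity inside the modulus is $\zeta+O(T)$. With $y=1+O(T^{1/2})$ and $s_*/c_2=(1-\lambda)^2$, we get
\[
I=\tfrac12(1-\lambda)^2|\zeta|^2+O(T^{3/2}).
\]
Substituting Eq.~(\ref{B2}) gives Eq.~(\ref{Ilow}).

\end{document}
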